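\documentclass[aps,prd,groupedaddress]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}

\title{Model-independent bounds on the direct, exchange, and loop
mechanisms of the \boldmath $\sigma\to\gamma\gamma$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Existing separations of the $\sigma\to\gamma\gamma$ decay into direct
and pion loop parts rely on models, and dispersive calculations of the
total width parametrize the exchanges heavier than the pion. We prove
that the sum of all such exchanges, of any mass and spin, is limited by
the photoabsorption cross section of the pion. After one subtraction,
their contribution to the physical helicity-0 $\gamma\gamma\to\pi\pi$
amplitude does not exceed $\pi s^2(\alpha_\pi+\beta_\pi)/m_\pi$. The
constant is optimal, and the inequality extends to the complex $\sigma$
pole. We also bound the direct coupling from above and the pion loop
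coupling from below, using only an upper limit on the $\pi\pi$ phase
shift. For pion polarizabilities in the presently favored range, the
corresponding widths satisfy $\Gamma_{\rm dir}<0.16$ keV,
$\Gamma_{\rm exch}<0.6$ keV, and $\Gamma_{\rm loop}>1.5$ keV. The loop
amplitude exceeds the other two even if they add coherently.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The Belle measurements of $\gamma\gamma\to\pi^+\pi^-$ and
$\gamma\gamma\to\pi^0\pi^0$ \cite{Belle} made it possible to ask by what
mechanism the light scalar mesons couple to photons. Achasov and
Shestakov \cite{AS} described these data by Born amplitudes dressed with
on-shell rescattering and supplemented with direct couplings. For the
$\sigma$ meson, now called $f_0(500)$, their fits gave a direct width of
order 0.01 keV. They regarded this value as dependent on the fit, and
took as their firm result that the direct width is far below 1 keV, so
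that the decay proceeds through the $\pi^+\pi^-$ loop. Another model
later gave a direct width of 0.13--0.16 keV \cite{MNO}. The model
dependence of such separations has been stressed in Refs.
\cite{GGL,Pel}.

The total width has since been calculated dispersively
\cite{GMM,HPS,DP14,DDV}. The Roy-Steiner equations give $1.7\pm0.4$ keV
\cite{HPS}, an amplitude analysis gives $2.05\pm0.21$ keV \cite{DP14},
and the rescattering of the Born term alone gives about 1.4 keV
\cite{DDV}. The least known ingredient of these calculations is the
left-hand cut beyond the pion pole, because the partial waves of
$\gamma\pi\to\gamma\pi$ have not been measured. This cut is omitted,
saturated with a few resonances, or expanded in a truncated conformal
series \cite{GMM,HPS,DDV,DP16,EDV}. Its effect is estimated by varying
the model or is reduced by further subtractions. To our knowledge, no
bound on the omitted part has been given.

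In this paper we derive such a bound and use it to establish the
predominance of the pion loop without a model of the amplitude. In Sec.
II we write a dispersion relation at fixed transverse momentum, for
which the left-hand cut lies in the physical region of Compton
scattering. In Sec. III the whole of this cut is bounded by the Baldin
integral \cite{Baldin}. This is our main result, Eq. (\ref{main}).
Final-state interactions are included in Sec. IV. In Sec. V we bound the
direct, exchange, and loop couplings of the $\sigma$. In Sec. VI we
limit the error that unknown heavy exchanges can introduce into a
continuation of data to the pole. Section VII contains the conclusions.

Several of our tools are known. Fixed-angle, or interior, dispersion
relations go back to Refs. \cite{HL}. Their backward limit gives a sum
rule for the nucleon polarizabilities \cite{BEFT,CDG}, which has also
been used to estimate the $\sigma\to\gamma\gamma$ width \cite{BP}. The
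use of positivity at unphysical angles is due to Martin \cite{Martin},
and Fourier series with positive coefficients were applied to particles
with spin in Ref. \cite{dR}. Positivity bounds on the low-energy
coefficients of pion-photon amplitudes, for massless pions at large
$N_c$, were obtained in Refs. \cite{LargeN}. The new step here is a
bound on the amplitude itself, at finite and complex energy, with the
physical pion mass and with rescattering.

\section{THE BORN CONTRIBUTION AND THE DISPERSION RELATION}

We work to order $e^2=4\pi\alpha$ in the isospin limit and write
$m=m_\pi$ and $\rho(s)=(1-4m^2/s)^{1/2}$. Let $H$ be the helicity-0
amplitude of $\gamma\gamma\to\pi^a\pi^a$ averaged over the Cartesian
isospin index $a$,
\begin{equation}
H=\tfrac13\left(2H_{\pi^+\pi^-}+H_{\pi^0\pi^0}\right)
=\sum_{\ell\ {\rm even}}(2\ell+1)M_\ell(s)P_\ell(z)\,,
\qquad M\equiv M_0\,.
\end{equation}
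Here $z$ is the cosine of the scattering angle, and $\sqrt3H$ is the
$I=0$ amplitude. In the crossed channel, $H$ describes helicity-flip
Compton scattering averaged over $\pi^+$, $\pi^-$, and $\pi^0$ with
positive weights. The polarizabilities $\alpha_\pi$, $\beta_\pi$ and the
photoabsorption cross section $\sigma_{\gamma\pi}$ will always denote
the same average.

We make three assumptions, all customary in Roy-Steiner analyses.

(i) The amplitudes have Mandelstam analyticity and obey the Low theorem.
Thus $(H-H^{\rm Born})/s$ is symmetric in $t$ and $u$, has only the cuts
$s,t,u\geq4m^2$, and at $s=0$, $t=u=m^2$ takes the value
\cite{HPS,GIS}
\begin{equation}\label{c}
c=2\pi m(\alpha_\pi-\beta_\pi)\,.
\end{equation}

(ii) At the fixed momentum transfers used below, the amplitudes and
their absorptive parts are bounded by a power smaller than two of the
squared energy. The partial wave series of the Compton absorptive parts
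converge up to the squared momentum transfer $4m^2$ \cite{Martin}.

(iii) The Watson theorem holds for $M(s)$ up to $s_m=30m^2$, that is, up
to $\sqrt s=764$ MeV. This assumption is not needed until Sec. IV.

Introduce the transverse momentum $p$ of the pion and its squared
transverse mass $\nu$,
\begin{equation}\label{nu}
p^2=y\left(\frac s4-m^2\right),\qquad y=1-z^2,\qquad
\nu=m^2+p^2=\frac{(t-m^2)(u-m^2)}{s}\,.
\end{equation}
The Born amplitude depends on $\nu$ alone,
$H^{\rm Born}=4e^2m^2/(3\nu)$. Its $S$ wave is
\begin{equation}\label{Born}
B(s)=\frac{8e^2m^2}{3s\rho}\ln\frac{1+\rho}{1-\rho}
=\frac{16e^2m^2}{3}\int_0^1\frac{dz}{1-z^2}\,
\frac{1}{s+4m^2z^2/(1-z^2)}\,.
\end{equation}

Now fix a real $p$ and let $s$ vary. Since $(t-u)^2=s(s-4\nu)$, the
amplitude is a single-valued function of $s$ in the cut plane. The
variable $x=t-m^2$ solves $x^2+sx+s\nu=0$. Hence the cuts $t,u\geq4m^2$
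are mapped onto the negative axis,
\begin{equation}\label{w}
s=-w,\qquad w=\frac{x^2}{x+\nu},\qquad x\geq3m^2\,.
\end{equation}
On this cut $t$ is the squared energy of Compton scattering, and the
center-of-mass angle $\theta$ is given by $w=(x^2/t)\sin^2(\theta/2)$.
For $\vartheta=\pi-\theta$ this means
\begin{equation}\label{angle}
\cos^2\frac\vartheta2=\frac{t}{t+p^2},\qquad
\sin^2\frac\vartheta2=\frac{p^2}{t+p^2}\,,
\end{equation}
so the angle is physical for real $p$.

Let $h(t,\vartheta)$ be the $t$-channel absorptive part of $H$. The
once-subtracted Cauchy formula for $(H-H^{\rm Born})/s$ gives
\begin{equation}\label{DR}
H=H^{\rm Born}+cs+\frac{s^2}{\pi}\int_{4m^2}^\infty
\frac{{\rm Im}_sH(s',p)\,ds'}{s'^2(s'-s)}+L(s,z)\,.
\end{equation}
The constant $c$ does not depend on $p$, because all the curves pass
through $s=0$, $t=u=m^2$. The left-hand cut contributes
$L=(s^2/\pi)\int dw\,h/[w^2(w+s)]$. Using
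$dw/dx=x(x+2\nu)/(x+\nu)^2$, we obtain
\begin{equation}\label{L}
L(s,z)=\frac{s^2}{\pi}\int_{3m^2}^\infty\frac{dx}{x^3}\,
Q\,h(t,\vartheta)\,,\qquad
Q=\frac{x+2\nu}{s+w}=\frac{(x+\nu)(x+2\nu)}{x^2+sx+s\nu}\,.
\end{equation}
This function contains every hadronic state, other than a single pion,
that can be exchanged in the $t$ and $u$ channels.

Set $L(s)=\int_0^1L(s,z)\,dz$. The $S$ wave projection of Eq. (\ref{DR})
is
\begin{equation}\label{S}
M(s)=B(s)+cs+L(s)+s^2D(s)+\frac{s^2}{\pi}\int_{4m^2}^\infty
\frac{{\rm Im}M(s')\,ds'}{s'^2(s'-s)}\,,
\end{equation}
\begin{equation}\label{D}
D(s)=\sum_{\ell\geq2}\frac{2\ell+1}{\pi}\int_{4m^2}^\infty
\frac{ds'}{s'^2}\,k_\ell(s,s')\,{\rm Im}M_\ell(s')\,,\qquad
k_\ell=\int_0^1\frac{P_\ell(z')\,dz}{s'-s}\,,
\end{equation}
where $z'^2=1-4p^2/(s'-4m^2)$. At $s'=s$ we have $z'=z$, and the
integral of $P_\ell$ vanishes. Therefore the $k_\ell$ are polynomials in
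$s$, and $D$ has no right-hand cut. In particular, $k_2=1/(s'-4m^2)$.
The large helicity-2 waves do not enter Eq. (\ref{S}).

The series in Eq. (\ref{D}) converges when $z'$ lies in the Lehmann
ellipse, $|z'^2|+|z'^2-1|<2z_{\max}^2-1$. According to Ref. \cite{HPS},
$z_{\max}^2=s'(s'+12m^2)^2/(s'-4m^2)^3$. It is thus sufficient that
$|p^2|<m^2(3s'+4m^2)^2/(s'-4m^2)^2$, which holds for all $s'$ if
$|s-4m^2|<36m^2$. This disk contains both the interval
$4m^2\leq s\leq s_m$ and the $\sigma$ pole.

\section{THE BOUND ON CROSSED-CHANNEL EXCHANGES}

Let $A(t,\tau)$ be the absorptive part of the helicity-conserving
Compton amplitude at the squared momentum transfer $\tau$, so that
$\cos\theta=1+2t\tau/x^2$ and $A(t,0)=x\,\sigma_{\gamma\pi}(t)$. For
$0\leq\tau<4m^2$ define
\begin{equation}\label{P}
P(\tau)=\frac{m}{\pi^2}\int_{3m^2}^\infty\frac{dx}{x^3}\,A(t,\tau)\,,
\qquad
P(0)=\frac{m}{\pi^2}\int_{3m^2}^\infty\frac{dx}{x^2}\,
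\sigma_{\gamma\pi}=\alpha_\pi+\beta_\pi\,.
\end{equation}
The last equality is the Baldin sum rule \cite{Baldin}. We shall show
that
\begin{equation}\label{main}
|L(s,z)|\leq\frac{\pi}{m}\,|s|^2P(\tau_s)\,,\qquad
\tau_s=\frac{|s-4m^2|-{\rm Re}(s-4m^2)}{8}\,,
\end{equation}
for $-1\leq z\leq1$ and all complex $s$ with ${\rm Re}\,s\geq4m^2$ and
$\tau_s<4m^2$. In the physical region $\tau_s=0$, and the bound becomes
$\pi s^2(\alpha_\pi+\beta_\pi)/m$. The proof consists of one inequality
for $h$ and one for $Q$.

We begin with $h$. The partial wave expansions read
\begin{equation}
A=\sum_{J\geq1}(2J+1)\,u_J(t)\,d^J_{11}(\theta)\,,\qquad
h=\sum_{J\geq1}(2J+1)\,v_J(t)\,d^J_{1,-1}(\pi-\vartheta)\,.
\end{equation}
By unitarity, $u_J$ is the squared norm of the vector of
$\gamma\pi\to{\rm hadrons}$ amplitudes with angular momentum $J$. By
parity, it is the same for both photon helicities. Up to a sign, $v_J$
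is the scalar product of the two vectors with opposite helicities. Hence
$|v_J|\leq u_J$, and this survives the average over the pion charges.

Next, $d^J_{1,-1}(\pi-\vartheta)=(-1)^{J+1}d^J_{11}(\vartheta)$.
Inserting the eigenstates $|n\rangle_y$ of $J_y$ into
$d^J_{11}(\vartheta)=\langle1|e^{-i\vartheta J_y}|1\rangle$ gives
$d^J_{11}(\vartheta)=\sum_n|\langle1|n\rangle_y|^2\cos n\vartheta$.
Consequently,
\begin{equation}\label{Fourier}
A=\sum_{n\geq0}A_n(t)\cos n\theta\,,\qquad
h=\sum_{n\geq0}h_n(t)\cos n\vartheta\,,\qquad |h_n|\leq A_n\,.
\end{equation}
For complex $p$ put $\eta={\rm Im}\,\vartheta$. Since
${\rm Re}\,p^2\geq0$, Eq. (\ref{angle}) gives
\begin{equation}\label{eta}
\cosh\eta=\Big|\cos\frac\vartheta2\Big|^2+\Big|\sin\frac\vartheta2\Big|^2
=\frac{t+|p^2|}{|t+p^2|}
\leq1+\frac{|p^2|-{\rm Re}\,p^2}{t}
=1+\frac{2y\tau_s}{t}\leq1+\frac{2t\tau_s}{x^2}\,.
\end{equation}
As $|\cos n\vartheta|\leq\cosh n\eta$, Eqs. (\ref{Fourier}) and
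(\ref{eta}) imply
\begin{equation}\label{hbound}
|h(t,\vartheta)|\leq A(t,\tau_s)\,.
\end{equation}

We now turn to $Q$. Write $s=s_1+is_2$ and $\nu=\nu_1+i\nu_2$. From Eq.
(\ref{nu}), $m^2\leq\nu_1\leq s_1/4$ and $\nu_2=ys_2/4$, so that
$|\nu|\leq|s|/4$. The difference between the squared moduli of the
denominator and the numerator of $Q$ is
\begin{eqnarray}
&&|x^2+sx+s\nu|^2-|x^2+3\nu x+2\nu^2|^2=(2s_1-6\nu_1)\,x^3\nonumber\\
&&\qquad+\left(s_1^2+2s_1\nu_1-13\nu_1^2
+s_2^2-2s_2\nu_2-5\nu_2^2\right)x^2\nonumber\\
&&\qquad+2\nu_1\left(|s|^2-6|\nu|^2\right)x
+|\nu|^2\left(|s|^2-4|\nu|^2\right).
\end{eqnarray}
The coefficient of $x^2$ is at least $3|s|^2/16$, and the other three
coefficients are also positive. Therefore
\begin{equation}\label{Qbound}
|Q|\leq1\,.
\end{equation}
Substitution of Eqs. (\ref{hbound}) and (\ref{Qbound}) into Eq.
(\ref{L}) proves Eq. (\ref{main}). The same estimates show that the
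series and the integral converge locally uniformly. Thus $L(s)$ is
analytic, and Eq. (\ref{S}) continues from the real axis to the position
of the $\sigma$.

The constant $\pi/m$ cannot be reduced under assumptions (i) and (ii)
and positivity. To see this, take the tree-level exchange of a vector
meson $V$,
\begin{equation}
H_V=-2e^2C\,s\left[\frac{t}{m_V^2-t}+\frac{u}{m_V^2-u}\right],\qquad
\Gamma_{V\to\pi\gamma}=\frac{\alpha Cx_V^3}{3m_V^3}\,,\qquad
x_V=m_V^2-m^2\,.
\end{equation}
Here $A=2\pi e^2C(x^2+t\tau)\,\delta(t-m_V^2)$, and therefore
\begin{equation}\label{PV}
P(0)=\frac{8\alpha mC}{x_V}
=\frac{24\,m\,m_V^3\,\Gamma_{V\to\pi\gamma}}{x_V^4}\,,\qquad
P(\tau)=P(0)\left(1+\frac{m_V^2\tau}{x_V^2}\right).
\end{equation}
Subtracting from $H_V$ its term linear in $s$ leaves
\begin{equation}
L(s,z)=\frac{2e^2Cm_V^2\,s^2(x_V+2\nu)}{x_V(x_V^2+sx_V+s\nu)}
=\frac\pi m\,s^2P(0)\,Q\,\frac{m_V^2}{x_V+\nu}\,.
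\end{equation}
This agrees with Eq. (\ref{L}), which checks its sign and normalization.
As $m_V\to\infty$, the ratio of the two sides of Eq. (\ref{main}) tends
to one for every $s$ and $z$.

Since Eqs. (\ref{hbound}) and (\ref{Qbound}) hold at each $t$, the bound
also applies separately to any range of exchanged masses. Known states
may therefore be kept explicitly, and the rest is limited by what they
leave of the Baldin integral.

\section{{\boldmath $S$} WAVE RESCATTERING}

Let $\delta(s)$ be the $I=0$ $S$ wave $\pi\pi$ phase shift. Apart from
its smoothness, we use only the inequality
\begin{equation}\label{env}
0\leq\delta(s)\leq\bar\delta(s)=\frac\pi2
\sqrt{\frac{s-4m^2}{s_m-4m^2}}\,,\qquad 4m^2\leq s\leq s_m\,.
\end{equation}
At $\sqrt s=400$, 500, 600, and 764 MeV, $\bar\delta$ equals $36^\circ$,
$52^\circ$, $67^\circ$, and $90^\circ$. The Roy equation solution
\cite{CGL} gives about $22^\circ$, $40^\circ$, $56^\circ$, and
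$77^\circ$.

From now on, integrals without limits run over $4m^2\leq s'\leq s_m$.
Define the Omn\`es function \cite{Omnes}, a positive measure, and the
moments of the phase by
\begin{equation}
\Omega(s)=\exp\left[\frac s\pi\int\frac{\delta(s')\,ds'}{s'(s'-s)}\right],
\qquad d\mu=\frac{\sin\delta(s')}{\pi|\Omega(s')|}\,ds'\,,\qquad
a_n=\frac1\pi\int\frac{\delta(s')\,ds'}{s'^{\,n+1}}\,.
\end{equation}
The singularity of $1/\Omega$ at $s_m$ is integrable because
$\delta(s_m)\leq\pi/2$. Hence
\begin{equation}\label{invOm}
\frac1{\Omega(s)}=e^{a_0}-\int\frac{d\mu}{s'-s}\,.
\end{equation}
Expanding this identity at $s=\infty$ and at $s=0$ gives
\begin{equation}\label{mom}
\int d\mu=e^{a_0}a_{-1}\,,\qquad
\int\frac{d\mu}{s'^3}=a_2-\frac{a_1^2}{2}
\geq a_2\left(1-\frac{a_0}{2}\right),
\end{equation}
where we used the Schwarz inequality $a_1^2\leq a_0a_2$.

The function $N=B+L+s^2D$ is real between $4m^2$ and $s_m$, and so is
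$M/\Omega$ by the Watson theorem. Thus
${\rm Im}[(M-N)/\Omega]=N\sin\delta/|\Omega|$ on this interval. By Eq.
(\ref{S}), $M-N$ has only the right-hand cut and equals $cs+O(s^2)$ near
$s=0$. The Cauchy formula for $(M-N)/\Omega$ then yields the standard
solution with a finite matching point (compare Ref. \cite{HPS}). We
write it as
\begin{equation}\label{dec}
M=M_{\rm loop}+M_{\rm dir}+M_{\rm exch}+M_{\rm high}\,.
\end{equation}
With the rescattering operator
\begin{equation}\label{U}
U[f](s)=f(s)+s^2\Omega(s)\int\frac{f(s')\,d\mu}{s'^2(s'-s)}\,,
\end{equation}
the four terms are
\begin{equation}
M_{\rm loop}=U[B]\,,\qquad M_{\rm dir}=cs\,\Omega(s)\,,\qquad
M_{\rm exch}=U[L]\,,
\end{equation}
\begin{equation}\label{high}
M_{\rm high}=U[s^2D]+\frac{s^2\Omega(s)}{\pi}\int_{s_m}^\infty
\frac{{\rm Im}M(s')\,ds'}{\Omega(s')\,s'^2(s'-s)}\,.
\end{equation}

The first term describes the production of pointlike charged pions
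followed by elastic rescattering. The second is the contact transition
allowed by gauge invariance, dressed by the same rescattering. Like the
direct amplitude of Ref. \cite{AS}, it carries a factor $s$ and the
phase $\delta$. The third contains all the heavier exchanges. The fourth
is fixed by the higher waves and by the $S$ wave above 764 MeV, both in
the physical region of $\gamma\gamma\to\pi\pi$. The kaon loop and the
$f_0(980)$ enter through this last term.

Any separation of a loop from a contact term requires a renormalization
condition. Ours is that the loop adds nothing to $\alpha_\pi-\beta_\pi$.
The direct coupling is then given by an observable, Eq. (\ref{c}). The
conventions of Refs. \cite{AS,MNO} are tied to their models, so their
direct widths are analogous to ours but not identical with it.

\section{DIRECT, EXCHANGE, AND LOOP COUPLINGS OF THE \boldmath $\sigma$
TO $\gamma\gamma$}

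Let $T=e^{i\delta}\sin\delta/\rho$. On the second sheet
$T^{\rm II}\simeq g^2/[16\pi(s_\sigma-s)]$ and
$M^{\rm II}=M(1-2i\rho T^{\rm II})$. The residue of $M^{\rm II}$ is
therefore proportional to the first-sheet value $M(s_\sigma)$, and the
conventional pole width \cite{Pen,HPS} is
\begin{equation}\label{Gamma}
\Gamma_{\sigma\to\gamma\gamma}
=\frac{6\,|\rho(s_\sigma)\,g\,M(s_\sigma)|^2}{(16\pi)^3m_\sigma}
=8.9\ {\rm keV}\times\left|\frac{M(s_\sigma)}{e^2}\right|^2 .
\end{equation}
We use $\sqrt{s_\sigma}=(441+272\,i)$ MeV \cite{CCL}, the member of the
conjugate pair in the upper half-plane, with $m_\sigma=441$ MeV,
$|g|=3.3$ GeV \cite{DDV}, and $m=139.57$ MeV. All numbers below refer to
these central values and follow from the displayed formulas by
elementary arithmetic. Each term of Eq. (\ref{dec}) defines a width
through Eq. (\ref{Gamma}). The amplitudes add, and the widths do not.

In units with $m=1$,
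\begin{equation}
s_\sigma=6.186+12.315\,i\,,\quad |s_\sigma|^2=189.9\,,\quad
\tau_\sigma\equiv\tau_{s_\sigma}=1.29\,,\quad
B(s_\sigma)=(0.405-0.4155\,i)\,e^2\,.
\end{equation}
The pole thus lies in the domain of Eq. (\ref{main}).

We first need limits on $\Omega(s_\sigma)=e^{-\lambda+i\varphi}$. Put
\begin{equation}\label{lam}
\chi+i\varphi=\frac1\pi\int\frac{\delta\,ds'}{s'-s_\sigma}\,,\qquad
\lambda=a_0-\chi=\frac1\pi\int\delta\,
\frac{|s_\sigma|^2-s'\,{\rm Re}\,s_\sigma}{s'\,|s'-s_\sigma|^2}\,ds'\,.
\end{equation}
The kernel of $\lambda$ is positive because
$s_m<|s_\sigma|^2/{\rm Re}\,s_\sigma=30.7$. It nearly vanishes at $s_m$,
so $|M_{\rm dir}(s_\sigma)|$ is almost stationary with respect to the
matching point. This is the reason for our choice of $s_m$.

For $\delta=\bar\delta$ the integrals are elementary. With
$\zeta=(s_\sigma-4)/26$,
\begin{equation}
\bar\chi+i\bar\varphi=1+\frac{\sqrt\zeta}{2}
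\ln\frac{\sqrt\zeta-1}{\sqrt\zeta+1}=0.2926+0.3565\,i\,,\qquad
\bar a_0=1-\sqrt{\tfrac{2}{13}}\arctan\sqrt{\tfrac{13}{2}}=0.5305\,,
\end{equation}
and $\bar a_{-1}=26/3$. The quantities $a_0$, $a_{-1}$, $\varphi$, and
$\lambda$ have positive kernels and are largest for $\delta=\bar\delta$.
The kernel of $\chi$ is negative only for $s'<6.186$, where
$\bar\delta/\pi<0.145$. This interval can raise $\chi$ above $\bar\chi$
by at most $0.145\times2.186^2/(2\times12.315^2)=0.0023$. Thus, for
every phase obeying Eq. (\ref{env}),
\begin{equation}\label{lims}
0\leq\lambda\leq0.238\,,\quad 0\leq\varphi\leq0.357\,,\quad
\chi\leq0.295\,,\quad a_0\leq0.531\,,\quad a_{-1}\leq26/3\,.
\end{equation}

Below, a hat denotes a polarizability in units of $10^{-4}$ fm$^3$.
Since $|\Omega(s_\sigma)|\leq1$, the direct term satisfies
\begin{equation}\label{dir}
|M_{\rm dir}(s_\sigma)|\leq2\pi m|s_\sigma|\,|\alpha_\pi-\beta_\pi|
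\leq0.0335\,e^2\,|\hat\alpha_\pi-\hat\beta_\pi|\,.
\end{equation}

For the exchange term, we insert Eq. (\ref{main}) into Eq. (\ref{U}),
both at the pole and under the integral:
\begin{equation}
|M_{\rm exch}(s_\sigma)|\leq\frac\pi m|s_\sigma|^2
\left[P(\tau_\sigma)+KP(0)\right],\qquad
K=|\Omega(s_\sigma)|\int\frac{d\mu}{|s'-s_\sigma|}\,.
\end{equation}
The imaginary part of Eq. (\ref{invOm}) gives
$\int d\mu/|s'-s_\sigma|^2=e^\lambda\sin\varphi/{\rm Im}\,s_\sigma$.
The Schwarz inequality and Eqs. (\ref{mom}) and (\ref{lims}) then give
\begin{equation}
K^2\leq\frac{a_{-1}\,e^\chi\sin\varphi}{{\rm Im}\,s_\sigma}<0.331\,,
\qquad K<0.58\,.
\end{equation}
By Eq. (\ref{Fourier}), $P(0)\leq P(\tau_\sigma)$. Also
$\pi|s_\sigma|^2P/m=0.2303\,e^2\hat P$. We arrive at
\begin{equation}\label{exch}
|M_{\rm exch}(s_\sigma)|\leq0.364\,e^2\,\hat P(\tau_\sigma)\,.
\end{equation}

It remains to bound the loop from below. According to Eq. (\ref{Born}),
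$B$ is a superposition of poles $1/(s+w)$, $w\geq0$, with a positive
weight, which we call $db(w)$. For a single pole, Eqs. (\ref{invOm}) and
(\ref{U}) give
\begin{equation}
\frac1{\Omega(s)}\,U\!\left[\frac1{s+w}\right]
=\frac1{\Omega(-w)(s+w)}-\int\frac{(s'+s)\,d\mu}{s'^2(s'+w)}\,.
\end{equation}
Both terms have a negative imaginary part in the upper half-plane, so
they cannot cancel. Integration over $w$ yields
\begin{equation}
-{\rm Im}\,\frac{M_{\rm loop}(s)}{\Omega(s)}={\rm Im}\,s
\left[\int_0^\infty\frac{db(w)}{\Omega(-w)|s+w|^2}
+\int\frac{B(s')\,d\mu}{s'^2}\right].
\end{equation}
Here $0<\Omega(-w)\leq1$ and $B(s')\geq16e^2/(3s')$. With Eqs.
(\ref{mom}) and (\ref{lims}), it follows that
\begin{equation}\label{loop1}
e^\lambda|M_{\rm loop}(s_\sigma)|\geq|{\rm Im}B(s_\sigma)|
+\frac{16e^2}{3}\left(1-\frac{a_0}2\right)a_2\,{\rm Im}\,s_\sigma
\geq|{\rm Im}B(s_\sigma)|\,(1+116\,a_2)\,.
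\end{equation}

The factor $1+116a_2$ compensates for $e^\lambda$. Indeed, the kernel of
$\lambda$ in Eq. (\ref{lam}) is smaller than $0.52|s_\sigma|^2/s'^3$.
With $\xi=s'/|s_\sigma|$ and
$\gamma={\rm Re}\,s_\sigma/|s_\sigma|=0.449$, this statement reads
\begin{equation}
\gamma\xi^3-0.48\,\xi^2-1.04\,\gamma\xi+0.52>0\,.
\end{equation}
The minimum of this cubic for $\xi>0$ lies at $\xi=1.045$ and equals
0.020. Hence $\lambda\leq99a_2$. By convexity,
$e^\lambda\leq1+1.13\lambda$ for $0\leq\lambda\leq0.238$, so that
$e^\lambda\leq1+112a_2$. Equation (\ref{loop1}) now gives
\begin{equation}\label{loop}
|M_{\rm loop}(s_\sigma)|\geq|{\rm Im}B(s_\sigma)|>0.415\,e^2\,.
\end{equation}

Equations (\ref{dir}), (\ref{exch}), and (\ref{loop}) hold for every
phase shift obeying Eq. (\ref{env}) and every spectrum of exchanged
states. They show that
\begin{equation}\label{dom}
|M_{\rm loop}|>|M_{\rm dir}|+|M_{\rm exch}|\quad\mbox{at }s_\sigma
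\qquad\mbox{if}\qquad
0.0335\,|\hat\alpha_\pi-\hat\beta_\pi|
+0.364\,\hat P(\tau_\sigma)\leq0.415\,.
\end{equation}

We now supply the two empirical inputs. Two-loop chiral perturbation
theory \cite{GIS} gives $\hat\alpha-\hat\beta=5.7\pm1.0$ for $\pi^\pm$
and $-1.9\pm0.2$ for $\pi^0$. The charge average is $3.2\pm0.7$. The
COMPASS value for $\pi^\pm$, $4.0\pm1.2\pm1.4$ \cite{COMPASS}, and the
dispersive analyses \cite{GMM,DP16,EDV} favor smaller averages; see also
Ref. \cite{FN1}. For $\hat\alpha+\hat\beta$ the chiral values are 0.16
and $1.1\pm0.3$ \cite{GIS}, so that $\hat P(0)\approx0.47$. The
preferred solution of Ref. \cite{DP16} gives 0.37, and the central
values of its variants reach 0.58.

The passage from $P(0)$ to $P(\tau_\sigma)$ is expected to be a small
correction, since $\tau_\sigma=0.025$ GeV$^2$. For a state of spin $J$
the factor is $1+(J^2+J-1)t\tau_\sigma/x^2+\dots$, which is 1.04 for the
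$\omega$ and 1.07 for the $a_2(1320)$. We therefore adopt
\begin{equation}\label{input}
|\hat\alpha_\pi-\hat\beta_\pi|\leq3.9\,,\qquad
\hat P(\tau_\sigma)\leq0.7\,.
\end{equation}
These two limits are inputs and are not proved here. In particular, the
present estimates of $\alpha_\pi+\beta_\pi$ partly rely on resonance
saturation, although the quantity itself is measurable.

With Eq. (\ref{input}) we have $|M_{\rm dir}|\leq0.131e^2$ and
$|M_{\rm exch}|\leq0.255e^2$. The condition in Eq. (\ref{dom}) is
satisfied, and
\begin{equation}\label{widths}
\Gamma_{\rm dir}<0.16\ {\rm keV}\,,\qquad
\Gamma_{\rm exch}<0.6\ {\rm keV}\,,\qquad
\Gamma_{\rm loop}>1.5\ {\rm keV}\,,\qquad
\Gamma_{\rm dir}/\Gamma_{\rm loop}<0.1\,.
\end{equation}
The last ratio and Eq. (\ref{dom}) do not depend on $g$.

The remaining term $M_{\rm high}$ can be calculated from an amplitude
analysis, and we only indicate its size. For $s'>s_m$ we have
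$|\Omega(s_\sigma)/\Omega(s')|\leq e^\chi[(s'-4)/(s'-30)]^{1/2}$,
$|s'-s_\sigma|\geq0.98(s'-4)$, and $s'-4\geq13s'/15$. The integral in
Eq. (\ref{high}) therefore contributes at most
$0.14\,\langle|{\rm Im}M|\rangle$. The average is taken with the weight
$s'^{-5/2}(s'-s_m)^{-1/2}$, more than 80\% of which lies below 1 GeV.
For illustration, an $I=0$ $S$ wave cross section
$3\rho|M|^2/(64\pi s)$ of 20 nb at 0.8 GeV means $|M|\approx0.5e^2$, and
an average of this size gives at most $0.07e^2$.

In the narrow width approximation, the $f_2(1270)$ gives the constant
\begin{equation}
D=\frac{80\pi}{m_{f_2}^3(m_{f_2}^2-4m^2)}
\left[\frac{2\,\Gamma_{f_2\to\pi\pi}\,\Gamma_{++}}
{3\rho(m_{f_2}^2)}\right]^{1/2},
\end{equation}
where $\Gamma_{++}$ is its helicity-0 two-photon width. Then
$|U[s^2D]|=|s_\sigma^2D|e^\chi$, which is at most about $0.015e^2$ for
$\Gamma_{++}=0.3$ keV. For the central inputs
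$\hat\alpha_\pi-\hat\beta_\pi=3.2$ and $\hat P=0.5$, the moduli of all
the non-loop terms, with these estimates included, add up to no more
than about $0.37e^2$. This is still below Eq. (\ref{loop}). At the
extreme values in Eq. (\ref{input}), we claim only Eqs. (\ref{dom}) and
(\ref{widths}).

\section{THE HEAVY EXCHANGE CONTRIBUTION}

The exchanges with $t<t_0=1$ GeV$^2$ are dominated by the $\rho$ and
$\omega$ mesons and can be included explicitly. With
$\Gamma_{\omega\to\pi^0\gamma}\approx0.72$ MeV and
$\Gamma_{\rho\to\pi\gamma}\approx0.07$ MeV \cite{PDG}, Eq. (\ref{PV})
gives a contribution $0.72/3+0.07\approx0.3$ to $\hat P$. Let the
subscript $>$ denote the part with $t>t_0$. Then Eq. (\ref{input})
leaves $\hat P_>\leq0.4$. By Eq. (\ref{exch}), all the heavier states
together change $M(s_\sigma)$ by less than $0.15e^2$.

Most of this freedom is a single real constant, which a measurement on
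the real axis removes. To show this, we bound the derivative of
$L_>(s)/s^2$ in the convex domain ${\rm Re}\,s\geq4m^2$,
$\tau_s\leq\tau_\sigma$, $|s|\leq|s_\sigma|$.

Put $r=x/(x+\nu)$. Differentiation of $Q$ at fixed $y$ gives
\begin{equation}
(s+w)\frac{\partial Q}{\partial s}
=\frac y2-Q\left(1-\frac{yr^2}{4}\right)
=\left(\frac{3y}4-1\right)+(1-Q)\left(1-\frac y4\right)
-\frac y4\,Q\,(1-r^2)\,.
\end{equation}
By Eq. (\ref{Qbound}), $|s+w|\geq|x+2\nu|\geq t$. Hence
$|1-Q|=|s-2\nu-\nu r|/|s+w|\leq5|s|/(4t)$. Also
$|1-r^2|\leq2|\nu|/t\leq|s|/(2t)$. Therefore
\begin{equation}\label{dQ}
\left|\frac{\partial Q}{\partial s}\right|
\leq\frac1t\left(1-\frac{3y}4+\frac{5|s|}{4t}\right).
\end{equation}

Next, $\sin n\vartheta/\sin\vartheta$ is a sum of $n$ exponentials
$e^{ik\vartheta}$, so its modulus does not exceed
$\sinh n\eta/\sinh\eta$. Equations (\ref{Fourier}) and (\ref{eta}) then
give
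$|\partial h/\partial\cos\vartheta|\leq(x^2/2t)\,
\partial_\tau A(t,\tau_\sigma)$. Moreover,
$|\partial\cos\vartheta/\partial p^2|=2t/|t+p^2|^2\leq2/t$. Thus
\begin{equation}\label{dh}
\left|\frac{\partial h}{\partial s}\right|
\leq\frac y4\,\partial_\tau A(t,\tau_\sigma)\,.
\end{equation}

We insert Eqs. (\ref{dQ}) and (\ref{dh}) into the derivative of Eq.
(\ref{L}) and use $\int_0^1y\,dz=2/3$. Integration along the segment
from a real point $s_0$ of the domain to $s_\sigma$ gives
\begin{equation}\label{cont}
\left|L_>(s_\sigma)-\frac{s_\sigma^2}{s_0^2}L_>(s_0)\right|
\leq\frac\pi m|s_\sigma|^2|s_\sigma-s_0|
\left[\left(\frac12+\frac{5|s_\sigma|}{4t_0}\right)
\frac{P_>(\tau_\sigma)}{t_0}+\frac{P'_>(\tau_\sigma)}{6}\right].
\end{equation}

Suppose that the physical $\gamma\gamma\to\pi\pi$ amplitudes, the
constant $c$, and the light exchanges are known. Equation (\ref{S}) at
$s_0$ then determines $L_>(s_0)$, and the same equation at $s_\sigma$
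determines $M(s_\sigma)$ with an error limited by Eq. (\ref{cont}).

As an example, take $\sqrt{s_0}=0.5$ GeV and $\hat P_>=0.4$, and assume
$P'_>/P_>\leq4$ GeV$^{-2}$. For comparison, this slope is 0.7 GeV$^{-2}$
for the $a_1(1260)$ and 2.9 GeV$^{-2}$ for the $a_2(1320)$. The error is
then below $0.04e^2$. The Roy-Steiner width $1.7\pm0.4$ keV \cite{HPS}
corresponds to $|M(s_\sigma)|=(0.44\pm0.05)e^2$. Under the stated
assumption, all unknown heavy exchanges together can thus bias the
continued amplitude by at most about 9\%. The errors of the real-axis
input must be added to this.

\section{CONCLUSION}

We have shown that the whole left-hand cut of the helicity-0
$\gamma\gamma\to\pi\pi$ amplitude beyond the pion pole is limited by the
Baldin integral, with an optimal constant, both in the physical region
and at the $\sigma$ pole. Together with a lower bound on the pion loop,
this reduces the question of the $\sigma\to\gamma\gamma$ mechanism to an
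inequality between low-energy observables of the pion, Eq. (\ref{dom}).
For their presently favored values, the direct width is less than one
tenth of the loop width, and no spectrum of exchanged states can make
the direct and exchange amplitudes together as large as the loop
amplitude. The conclusion of Ref. \cite{AS} about the $\sigma$ therefore
does not depend on on-shell rescattering, on a resonance
parametrization, or on the neglect of heavy exchanges.

We have not obtained a new central value of
$\Gamma_{\sigma\to\gamma\gamma}$. That requires a fit to data, for which
Eq. (\ref{cont}) bounds an error that has so far only been estimated.
Since Eq. (\ref{main}) grows as $s^2$, it gives no useful restriction on
the two-photon widths of the $f_0(980)$ and $f_2(1270)$. A direct
measurement of $\alpha_\pi+\beta_\pi$ would test the less certain of our
two inputs.

\end{document}
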